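\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[top=2cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{known}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{open}{Open problem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\overline{B}}
\newcommand{\Slow}{\mathsf{Slow}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\step}[2]{\par\smallskip\noindent\emph{\underline{Step #1:} #2}}

\title{\textsc{Geodesics do not slow down en route\\ in planar road networks}}
\author{Claude}
\date{Autonomous unpublished manuscript}

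\begin{document}

\maketitle

\begin{abstract}
Blanc, Curien and Kahn proved Kendall's conjecture that the geodesics of the planar Poisson roads metric do not pause en route. We determine how slow these geodesics can be. The starting point is a deterministic lower bound on the speed limit along a geodesic, valid in every locally finite planar network of straight roads. In the Poisson model with parameter $\beta>2$, we deduce that the lowest speed limit met in the unit disc by any geodesic, at distance at least $r$ from its endpoints, is almost surely of order $(r/\ln(1/r))^{1/(\beta-1)}$. For $2<\beta\leq3$, we find the exact constant in this law, and the exact large deviation rate of a slow-down. The range is sharp: both formulas fail for every $\beta>3$.
\end{abstract}

\section*{Introduction and main results}

\paragraph{Driving on a Poisson network of roads.}
A \textbf{road} is a pair $(\ell,v)$, where $\ell$ is a line in $\R^2$ and $v>0$ is a speed limit. Taking up a proposal of Aldous \cite{aldous}, Kendall \cite{kendall} considered a Poisson process $\Pi$ of roads with intensity proportional to $\dd\ell\otimes v^{-\beta}\dd v$, where $\dd\ell$ is the invariant measure on lines and $\beta>2$. He showed that any two points are joined by a quickest path obeying the speed limits, called a \textbf{geodesic}. The travel times form a random metric $T$ on the plane. Kahn \cite{kahn} proved that the geodesics make up a scale-invariant random spatial network, and Blanc \cite{blanc} computed the Hausdorff dimension of $T$. More recently, Bhatia, Gwynne and Harper \cite{bgh} bounded from below the dimension of its set of $3$-stars. We normalise $\Pi$ as in \cite{bck}: on average, $r\cdot v^{-(\beta-1)}$ roads faster than $v$ meet a disc of radius $r$. The natural speed at scale $r$ is therefore $r^{1/(\beta-1)}$.

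\paragraph{Pauses and slow-downs.}
Write $V(x)$ for the speed limit of the fastest road through $x$, with $V(x)=0$ if there is none. A geodesic starts and finishes on slow roads in general. Kendall \cite[Section 7]{kendall} conjectured that arbitrarily slow roads occur nowhere else, and this was settled by Blanc, Curien and Kahn.

\begin{known}[{\cite[Theorem 1]{bck}}]
Almost surely, for each geodesic $\gamma:[0,\tau]\to\R^2$ and all $0<t_1<t_2<\tau$, the function $V\circ\gamma$ is bounded away from $0$ on $[t_1,t_2]$.
\end{known}

Their proof goes through the confluence of geodesics, and provides no explicit bound on $V\circ\gamma$. We know of no quantitative version in the literature. The purpose of this paper is to give one which is optimal.

\paragraph{A deterministic minimum speed.}
Our first result involves no randomness. Call \textbf{road network} any set $\Pi$ of roads such that, for each $v_0>0$, only finitely many roads faster than $v_0$ meet a given compact set. Let $e_\ell$ be a unit direction vector of $\ell$. For a unit vector $n$, the \textbf{$n$-speed} of the road $(\ell,v)$ is $v\,|\langle e_\ell,n\rangle|$. For a compact set $S$, let
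\[W(S)=\min_{n\in\mathbb{S}^1}\ \sup\big\{v\,|\langle e_\ell,n\rangle|\,;\,(\ell,v)\in\Pi:\ell\cap S\neq\emptyset\big\},\]
with $\sup\emptyset=0$. Thus $W(S)$ is the rate of progress offered by the roads that meet $S$, in the worst direction. It is positive as soon as $S$ meets two non-parallel roads.

\begin{thm}[Geodesics do not slow down en route]\label{thm:det}
In every road network, every geodesic $\gamma:[0,\tau]\to\R^2$ satisfies
\[V(\gamma(t))\geq\min\big\{W(\gamma[0,t]),\,W(\gamma[t,\tau])\big\}\quad\text{for all $t\in[0,\tau]$.}\]
\end{thm}

Note that a road counts in $W$ when the geodesic merely crosses it. Theorem \ref{thm:det} contains the theorem of Blanc, Curien and Kahn. Indeed, on $[t_1,t_2]$ the right-hand side is at least $\min\{W(\gamma[0,t_1]),W(\gamma[t_2,\tau])\}$, and this is positive whenever the lines of the network are dense in the space of lines, as they almost surely are in the Poisson model. Neither confluence nor uniqueness of geodesics is needed. Planarity is essential: in dimension $d\geq3$ Poisson roads are disjoint, so a geodesic pauses between any two roads that it uses.

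\paragraph{The probability of a slow-down.}
We now return to the Poisson model. Let $\Slow(z,r,\eps)$ be the event that there exist a geodesic $\gamma$ and a time $t$ such that
\[\gamma(t)\in\cB(z,r),\qquad V(\gamma(t))\leq\eps,\qquad\text{both endpoints of $\gamma$ are at distance $\geq r$ from $\gamma(t)$.}\]
Here and below, distances and balls are Euclidean. By scaling, the probability of this event depends only on $N=r\cdot\eps^{-(\beta-1)}$, and we denote it by $q(N)$. Set
\[\kappa=\frac{1}{2\pi}\int_0^\pi\sin^\beta\theta\,\dd\theta.\]

\begin{thm}[Large deviations]\label{thm:tail}
The following holds as $N\to\infty$.
\begin{itemize}
\item If $2<\beta\leq3$, then $q(N)=\exp[-(\kappa+o(1))N]$.
\item If $\beta>3$, then there is a constant $\kappa_+<\kappa$ such that
\[\exp[-(\kappa_++o(1))N]\leq q(N)\leq\exp\left[-\left(\frac{1}{\pi\beta}+o(1)\right)N\right].\]
\end{itemize}
\end{thm}

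The constant $\kappa$ comes from the following scenario. Two fast roads are almost parallel and have almost the same speed, and the geodesic changes from one to the other by a road with speed $\eps$. This requires that no better transversal road is available along a stretch of length $r$, which has probability $e^{-\kappa N}$. Theorem \ref{thm:tail} says that this scenario has the optimal rate if and only if $\beta\leq3$.

\paragraph{The lowest speed en route.}
Our last result concerns all geodesics at once, in the manner of Lévy's modulus of continuity. Let $m(r)$ be the infimum of $V(\gamma(t))$ over all geodesics $\gamma$ and all times $t$ such that $\gamma(t)\in\cB(0,1)$ and both endpoints of $\gamma$ are at distance at least $r$ from $\gamma(t)$.

\begin{thm}[Optimal uniform bound]\label{thm:modulus}
Almost surely, the following holds.
\begin{itemize}
\item If $2<\beta\leq3$, then
\[m(r)\sim\left(\frac{\kappa}{2}\cdot\frac{r}{\ln(1/r)}\right)^{1/(\beta-1)}\quad\text{as $r\to0$.}\]
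\item If $\beta>3$, then with the constant $\kappa_+<\kappa$ of Theorem \ref{thm:tail},
\[\frac{1}{2\pi\beta}\leq\liminf_{r\to0}\frac{m(r)^{\beta-1}\ln(1/r)}{r}\leq\limsup_{r\to0}\frac{m(r)^{\beta-1}\ln(1/r)}{r}\leq\frac{\kappa_+}{2}.\]
\end{itemize}
\end{thm}

For instance, when $\beta=3$ we get $m(r)\sim\sqrt{r/(3\pi\ln(1/r))}$. When $\beta>3$, we obtain the exact order of magnitude but not the constant, which we leave open.

\begin{open}
For $\beta>3$, prove that $N^{-1}\ln q(N)$ converges, and identify the limit.
\end{open}

\paragraph{Relation to earlier arguments.}
Ranking roads by the component of their speed in a fixed direction is an idea from \cite[Section 5.2]{bck}, where the ``vertical speed'' is used to study how geodesics leave a given road. Here we let the direction turn around the circle, and conclude by the one-dimensional Borsuk--Ulam argument. The averaging over curves in Lemma \ref{lem:capacity} is a version of the classical length--area method \cite{ahlfors}. The only results that we take from the literature on the model are recalled in Section \ref{sec:model}.

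\tableofcontents

\section{Road networks and the Poisson model}\label{sec:model}

\paragraph{Paths in a road network.}
Fix a road network $\Pi$. It is countable, the function $V$ is locally bounded, and the sets $\{V\geq\eps\}$ are closed. A \textbf{$V$-path} is a continuous map $\gamma:[0,\tau]\to\R^2$ such that $|\gamma(t)-\gamma(s)|\leq\int_s^tV\circ\gamma$ for all $s\leq t$. It is a geodesic if no $V$-path with the same endpoints has a smaller duration. Restrictions and time reversals of geodesics are geodesics.

A $V$-path is Lipschitz, and $|\gamma'|\leq V\circ\gamma$ almost everywhere. Moreover, for each line $\ell$, the vector $\gamma'(t)$ is parallel to $\ell$ for almost every $t\in\gamma^{-1}(\ell)$, because a Lipschitz function has zero derivative almost everywhere on its zero set (see \cite[Lemma 2.1]{kendall}). Hence:
\begin{equation}\label{eq:velocity}
\begin{gathered}
\text{for almost every $t$ with $\gamma'(t)\neq0$, there is a road $(\ell,v)$ through $\gamma(t)$,}\\
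\text{parallel to $\gamma'(t)$, such that $|\gamma'(t)|\leq v=V(\gamma(t))$.}
\end{gathered}
\end{equation}

\paragraph{The Poisson process.}
We parametrise a line by its direction $\theta\in{[0,\pi[}$ and its signed distance $w\in\R$ to the origin, and set $\dd\ell=\dd w\,\dd\theta$. The intensity of the Poisson process $\Pi$ is $\nu=\frac{\beta-1}{2\pi}\,\dd\ell\otimes v^{-\beta}\dd v$. Throughout, we write
\[p=\beta-1>1.\]
For every Borel function $\sigma$ from the space of lines to $[0,\infty]$, we have
\begin{equation}\label{eq:nu}
\nu\{(\ell,v):v\,\sigma(\ell)>1\}=\frac{1}{2\pi}\int\sigma(\ell)^p\,\dd\ell.
\end{equation}
The map $(\ell,v)\mapsto(z+r\ell,\eps v)$ preserves geodesics, up to a linear time change, and pushes $N\nu$ forward to $\nu$, where $N=r\eps^{-p}$. Thus $q(N)$ is the probability of $\Slow(0,1,1)$ for a Poisson process $\Pi_N$ with intensity $N\nu$. We realise $\Pi_N$ by multiplying all the speeds of $\Pi$ by $N^{1/p}$, so that its metric is $T_N=N^{-1/p}\,T$. We do not discuss the measurability of the events $\Slow$, since our proofs bound them from inside and from outside by measurable events.

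\paragraph{Two known results.}
Almost surely, the process $\Pi$ is a road network in which any two points $x,y$ are joined by a geodesic, with duration $T(x,y)$ \cite[Corollary 3.5 and Theorem 3.6]{kendall}. Moreover, by \cite[Lemma 3]{bck}, which builds on \cite[Theorem 3.1]{kahn} and on \cite{blanc}, there are a random variable $\Gamma$ and constants $c,C>0$ such that
\begin{equation}\label{eq:holder}
T(x,y)\leq\Gamma\cdot\omega(|x-y|)\quad\text{for all $x\neq y\in\cB(0,1/2)$,}\qquad\Prob(\Gamma>t)\leq Ce^{-ct^p}\quad\text{for all $t>0$,}
\end{equation}
where $\omega(s)=s^{(p-1)/p}\ln(4/s)^{1/p}$.

\section{Geodesics do not slow down en route}\label{sec:det}

In this section we prove Theorem \ref{thm:det}. The idea is as follows. Look at a slow point of a geodesic, with a direction $n$ drawn vertically. The last road with large $n$-speed met before that point and the first one met after it must pass on opposite sides of the point, for otherwise their crossing gives a shortcut. This attaches a sign to $n$, which turns out to be both continuous and odd.

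\begin{proof}[Proof of Theorem \ref{thm:det}]
Suppose that for some $t_0$ and some $\eps$, the point $z=\gamma(t_0)$ satisfies
\[V(z)<\eps<\min\{W(\gamma[0,t_0]),W(\gamma[t_0,\tau])\}.\]
For $n\in\mathbb{S}^1$, call a road \emph{$n$-fast} if its $n$-speed is greater than $\eps$, and \emph{$n$-admissible} if its $n$-speed is at least $\eps$. No $n$-admissible road passes through $z$, and only finitely many meet $\gamma$. By the definition of $W$, both $\gamma[0,t_0]$ and $\gamma[t_0,\tau]$ meet an $n$-fast road. So there are a last time $s_n<t_0$ and a first time $t_n>t_0$ at which $\gamma$ lies on an $n$-fast road. We call $\langle x,n\rangle$ the height of the point $x$.

\step{1}{No monotone shortcut.}
By \eqref{eq:velocity}, we have $|\langle\gamma',n\rangle|\leq\eps$ almost everywhere on $]s_n,t_n[$. The inequality is strict near $t_0$, because $V<\eps$ in a neighbourhood of $z$. Therefore
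\[|\langle\gamma(t)-\gamma(s),n\rangle|<\eps(t-s)\quad\text{whenever $s_n\leq s\leq t_0\leq t\leq t_n$ and $s<t$.}\]
For such $s$ and $t$, there is no route from $\gamma(s)$ to $\gamma(t)$ that follows $n$-admissible roads and has monotone height. Indeed, it could be driven in time at most $|\langle\gamma(t)-\gamma(s),n\rangle|/\eps<t-s$.

\step{2}{Definition of the sign.}
Let $\mathcal{P}_n$ and $\mathcal{F}_n$ be the sets of $n$-admissible roads that meet $\gamma[s_n,t_0]$ and $\gamma[t_0,t_n]$, respectively. Both are non-empty. We orient each $n$-admissible road by increasing height, so that it has a left and a right side.

Take a line $\ell$ of $\mathcal{P}_n$ and a line $\ell'$ of $\mathcal{F}_n$, with $\gamma(s)\in\ell$ and $\gamma(t)\in\ell'$, where $s_n\leq s<t_0<t\leq t_n$. By step 1, the line $\ell$ does not meet $\gamma[t_0,t_n]$, so $z$ and $\gamma(t)$ lie strictly on the same side of $\ell$. Likewise, $z$ and $\gamma(s)$ lie strictly on the same side of $\ell'$.

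Suppose that $z$ is to the left of both lines. Then $\ell'$ is strictly to the left of $\ell$ at the height of $\gamma(t)$, whereas $\ell$ is strictly to the left of $\ell'$ at the height of $\gamma(s)$. So these two heights differ, and the lines cross at some height in between. Following $\ell$ from $\gamma(s)$ to the crossing, and then $\ell'$ to $\gamma(t)$, is a route forbidden by step 1. In the same way, $z$ cannot be to the right of both lines.

Thus $z$ lies on opposite sides of $\ell$ and $\ell'$, for every choice of the two lines. Since $\mathcal{F}_n$ is non-empty, $z$ lies on the same side of all the roads of $\mathcal{P}_n$. Set $\varsigma(n)=1$ if this is the left side, and $\varsigma(n)=-1$ otherwise.

\step{3}{The sign is odd and locally constant.}
Replacing $n$ by $-n$ preserves $\mathcal{P}_n$ and reverses the orientations, so $\varsigma(-n)=-\varsigma(n)$. Now fix $n$. Only finitely many roads with speed at least $\eps$ meet $\gamma$. Hence for $n'$ close enough to $n$, among the roads that meet $\gamma$:
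\begin{itemize}
\item every $n$-fast road is $n'$-fast, so that $s_{n'}\geq s_n$;
\item every $n'$-fast road is $n$-admissible, and has the same orientation for $n$ and for $n'$.
\end{itemize}
An $n'$-fast road through $\gamma(s_{n'})$ therefore belongs to both $\mathcal{P}_n$ and $\mathcal{P}_{n'}$, with the same orientation. It follows that $\varsigma(n')=\varsigma(n)$. As the circle is connected, $\varsigma$ is constant, which is impossible for an odd function with values $\pm1$.
\end{proof}

\section{On the probability of a slow-down}\label{sec:tail}

In this section we prove Theorem \ref{thm:tail}.

\subsection{General strategy}

A slow-down forces some roads to be absent, for two different reasons. First, Theorem \ref{thm:det} gives a direction $n$ in which one half of the geodesic meets no fast road. For a segment $[z,y]$ of unit length, let $A(z,y,n)$ be the set of roads that strictly separate $z$ from $y$ and have $n$-speed greater than $1$. By \eqref{eq:nu}, if $u=|\langle y-z,n\rangle|$, then
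\begin{equation}\label{eq:Phi}
\nu(A(z,y,n))=\frac{\Phi(u)}{2\pi},\quad\text{where}\quad\Phi(u)=\int_0^\pi|\sin(\theta-\arcsin u)|\sin^p\theta\,\dd\theta.
\end{equation}
Note that $\Phi(0)=2\pi\kappa$. Taking $u>0$ saves a quantity of order $u^2$.

\begin{lem}\label{lem:Phi}
The function $\Phi$ is decreasing on $[0,1]$, with $\Phi(1)=2/\beta$, and $\Phi(0)-\Phi(u)\sim cu^2$ as $u\to0$ for some $c>0$. Moreover, if $p\leq2$, then
\[\Phi(0)-\Phi(u)\leq\frac{2}{3}\,u^p\quad\text{for all $u\in[0,1]$.}\]
\end{lem}

Second, when $u>0$ the geodesic needs time at least $u$ to go from $z$ to $y$, so fast detours around the segment must be absent too. This costs a quantity of order $u^p$. For a continuous function $f:\R^2\to\R$, let $\sigma_f(\ell)\in[0,\infty]$ be the Lipschitz constant of the restriction of $f$ to $\ell$.

\begin{lem}\label{lem:capacity}
Assume that $p\leq2$. For every continuous function $f:\R^2\to\R$ and every segment $[z,y]$ of unit length, we have
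\[\int_{\ell\cap[z,y]=\emptyset}\sigma_f(\ell)^p\,\dd\ell\geq\frac{2}{3}\,|f(y)-f(z)|^p.\]
\end{lem}

Both lemmas are deterministic, and are proved in the appendix. The competition between $u^2$ and $u^p$ explains the threshold $p=2$, that is, $\beta=3$. We set
\[\kappa_-=\begin{cases}\kappa&\text{if $\beta\leq3$}\\1/(\pi\beta)&\text{if $\beta>3$}\end{cases}\qquad\text{and}\qquad\kappa_+=\inf_{0<u\leq1/4}\left\{\frac{\Phi(u)}{2\pi}+7\,(3u)^p\right\}.\]
By Lemma \ref{lem:Phi}, we have $\kappa_+=\kappa$ if $\beta\leq3$, and $\kappa_+<\kappa$ if $\beta>3$. The theorem rests on the next two propositions.

\begin{prop}\label{prop:upper}
We have $\limsup_{N\to\infty}N^{-1}\ln q(N)\leq-\kappa_-$.
\end{prop}

\begin{prop}\label{prop:trap}
For each $k>\kappa_+$, there are a Borel set $U$ of roads and three disjoint subsets $P_0,P_1,P_2\subset U$ of positive $\nu$-measure with the following properties.
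\begin{enumerate}
\item We have $\nu(U)\leq k$, and for some $R>0$, all the roads of $U$ meet $\cB(0,R)$ and have speed at least $1/R$.
\item Consider a road network in which any two points are joined by a geodesic. If it has exactly one road in each $P_i$ and no other road in $U$, then $\Slow(0,1,1)$ holds.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:tail} assuming the two propositions]
The upper bounds on $q(N)$ are given by Proposition \ref{prop:upper}. Applying Proposition \ref{prop:trap} to $\Pi_N$, we get
\begin{equation}\label{eq:piN}
q(N)\geq\pi_N:=N^3\,\nu(P_0)\,\nu(P_1)\,\nu(P_2)\,e^{-N\nu(U)}.
\end{equation}
Letting $k$ decrease to $\kappa_+$ gives the lower bounds.
\end{proof}

\subsection{A slow-down requires a void}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
\step{1}{A compact set of witnesses.}
By \eqref{eq:holder} and scaling, for each integer $j\geq1$ we have $T(x,x')\leq\Gamma_j\,\omega_j(|x-x'|)$ on $\cB(0,j)$, where $\Gamma_j$ has the law of $\Gamma$ and $\omega_j(s)=(2j)^{(p-1)/p}\omega(s/(2j))$. Fix $M\geq1$, and let $K$ be the event that $N^{-1/p}\,\Gamma_j\leq Mj$ for all $j$. For $N\geq1$, we have
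\[\Prob(K^c)\leq\sum_{j\geq1}Ce^{-cN(Mj)^p}\leq C'e^{-cM^pN}.\]
We choose $M$ so that $cM^p\geq\kappa_-$. Let $\mathcal{X}$ be the set of quadruples $\xi=(z,y,n,f)$, where $|z|\leq1$, $|y-z|=1$ and $n\in\mathbb{S}^1$, and where $f:\R^2\to\R$ satisfies
\begin{gather*}
f(z)=0,\qquad f(y)\geq|\langle y-z,n\rangle|,\\
|f(x)-f(x')|\leq Mj\,\omega_j(|x-x'|)\quad\text{for all $j\geq1$ and $x\neq x'\in\cB(0,j)$.}
\end{gather*}
We equip functions with the topology of locally uniform convergence. Then $\mathcal{X}$ is compact, by the Arzelà--Ascoli theorem. To each $\xi\in\mathcal{X}$ we associate the set of roads
\[U(\xi)=A(z,y,n)\cup\{(\ell,v):v\,\sigma_f(\ell)>1\}.\]

\step{2}{On $K$, a slow-down has a witness.}
Suppose that $K$ holds, and that $\Pi_N$ realises $\Slow(0,1,1)$ with a geodesic $\gamma$ and a time $t_0$. Set $z=\gamma(t_0)$. By Theorem \ref{thm:det}, after reversing time if needed, we have $W(\gamma[t_0,\tau])\leq1$. So there is $n\in\mathbb{S}^1$ such that all the roads that meet $\gamma[t_0,\tau]$ have $n$-speed at most $1$. Choose $t_1>t_0$ such that $y=\gamma(t_1)$ is at distance $1$ from $z$, and set $f=T_N(z,\cdot)$.

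By \eqref{eq:velocity}, we have $f(y)=t_1-t_0\geq|\langle y-z,n\rangle|$. Hence $\xi=(z,y,n,f)\in\mathcal{X}$. A line that separates $z$ from $y$ meets $\gamma[t_0,t_1]$, so $\Pi_N$ has no road in $A(z,y,n)$. By the triangle inequality, every road $(\ell,v)$ of $\Pi_N$ satisfies $\sigma_f(\ell)\leq1/v$. We conclude that $\Pi_N$ has no road in $U(\xi)$.

\step{3}{Union bound.}
Let $\xi\in\mathcal{X}$ and $u=|\langle y-z,n\rangle|$. By \eqref{eq:nu} and \eqref{eq:Phi}, we have
\[2\pi\,\nu(U(\xi))\geq\Phi(u)+\int_{\ell\cap[z,y]=\emptyset}\sigma_f(\ell)^p\,\dd\ell.\]
By Lemma \ref{lem:Phi}, this is always at least $2/\beta$. If $p\leq2$, then by Lemmas \ref{lem:capacity} and \ref{lem:Phi}, it is at least $\Phi(u)+\frac23u^p\geq\Phi(0)$. In both cases, $\nu(U(\xi))\geq\kappa_-$.

Fix $\delta>0$, and for each $\xi$ choose a compact set $C_\xi\subset U(\xi)$ with $\nu(C_\xi)\geq\kappa_--\delta$. The map $(f,\ell)\mapsto\sigma_f(\ell)$ is lower semicontinuous, so the condition $(\ell,v)\in U(\xi)$ is open in $(\xi,\ell,v)$. Hence $C_\xi\subset U(\xi')$ for all $\xi'$ in a neighbourhood of $\xi$. By compactness, there are $\xi_1,\ldots,\xi_J$, which do not depend on $N$, such that every $U(\xi)$ contains some $C_{\xi_i}$. By step 2, we obtain
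\[q(N)\leq\Prob(K^c)+Je^{-(\kappa_--\delta)N}.\]
Since $\delta$ is arbitrary, the proposition follows.
\end{proof}

\subsection{Forcing a geodesic to slow down}

We place three roads by hand. We then build a function $f$ that grows at rate at most $1$ along every road except the slow one, and two points that can be joined in less time than the increment of $f$ between them.

\begin{proof}[Proof of Proposition \ref{prop:trap}]
Fix $u\in{]0,1/4]}$ such that $\Phi(u)/(2\pi)+7(3u)^p<k$, and set $n=(u,\sqrt{1-u^2})$ and $I=[0,1]\times\{0\}$. Let $\delta\in{]0,1/10]}$ be a parameter, to be chosen at the end. Let $U$ be the set of roads $(\ell,v)$ such that
\begin{itemize}
\item either $\ell$ meets $B(0,7)$ and $3uv>1$,
\item or $\ell$ passes within distance $2\delta$ of $I$ and $v\,(|\langle e_\ell,n\rangle|+\delta)>1$.
\end{itemize}
By \eqref{eq:nu} and \eqref{eq:Phi}, we have
\begin{equation}\label{eq:nuU}
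\limsup_{\delta\to0}\nu(U)\leq7(3u)^p+\frac{\Phi(u)}{2\pi}<k.
\end{equation}

\step{1}{The three roads.}
We describe a road $(\ell_i,v_i)$ by its line and by a velocity vector $\bv_i$ along it, of norm $v_i$. In the reference position, $\ell_1$ is the horizontal axis, $\ell_2$ is the line through $0$ with slope $\delta u/2$, and $\langle n,\bv_1\rangle=\langle n,\bv_2\rangle=1$. The line $\ell_0$ passes through $(\delta,0)$, and $\bv_0=(1+\delta)n$. These three roads lie in the interior of $U$. We take for $P_0,P_1,P_2$ small disjoint neighbourhoods of them in $U$.

Given one road in each $P_i$, let $(X,Y)$ be the orthonormal coordinates, close to the standard ones, in which $\ell_1=\{Y=0\}$ and $\ell_2=\{Y=hX\}$. Let $g$ be the vector such that $\langle g,\bv_1\rangle=\langle g,\bv_2\rangle=1$. In the new coordinates, write $g=(g_1,g_2)$, set $x=(-1,0)$ and $y=(1,h)$, and let $\Delta$ be the closed triangle with vertices $(0,0)$, $(1+\delta,0)$ and $y$. All these objects depend continuously on the roads, and in the reference position $g=n$ and $h=\delta u/2$. If the $P_i$ are small enough, then the following holds.
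\begin{enumerate}[label=(\alph*)]
\item\label{it:a} We have $|g-n|<\delta$, $\langle g,\bv_0\rangle>1$ and $v_0<1+2\delta$.
\item\label{it:b} We have $0<h<1/2$, $0<g_2h/\delta<g_1<3u/2$ and $g_1h<2g_2$.
\item\label{it:c} The new origin lies in $B(0,1)$, and $\Delta$ lies within distance $2\delta$ of $I$. Moreover, we have $\ell_0\cap\Delta\subset B(0,2\delta)$, and $x,y\notin B(0,1-\delta)$.
\item\label{it:d} One can drive from $x$ to $y$ in three non-trivial legs along $\ell_1$, $\ell_0$ and $\ell_2$, with velocities $\bv_1$, $\bv_0$ and $\bv_2$.
\end{enumerate}

\step{2}{The function $f$.}
Set $\chi=(6-\sqrt{X^2+Y^2})_+$ and $F=\max\{-\chi,\min\{X,\chi\}\}$. The function $F$ is $1$-Lipschitz, and equals $X$ where $X^2+Y^2\leq9$. Then set
\[H=h\cdot\left(\min\left\{X,\frac{1+\delta-X}{\delta},2-Y\right\}\right)_+,\qquad G=\min\{Y_+,H\},\qquad f=g_1F+g_2G.\]
The function $f$ is Lipschitz, and vanishes outside $B(0,7)$. On $\Delta$ we have $G=Y$, so $f=g_1X+g_2Y$. Off $\Delta$, the function $G$ agrees locally with $0$ or with $H$, which is $(h/\delta)$-Lipschitz. By \ref{it:b}, it follows that $f$ is locally $3u$-Lipschitz off $\Delta$.

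We claim that $v\,\sigma_f(\ell)\leq1$ for every road $(\ell,v)\notin U$, and also for $(\ell_1,v_1)$ and $(\ell_2,v_2)$. For roads outside $U$, this follows from the above, \ref{it:a} and \ref{it:c}. On $\ell_1$ we have $G=0$, so $\sigma_f(\ell_1)\leq g_1=1/v_1$. On $\ell_2$, the slope of $f$ is $1/v_2$ for $0<X<1$. For $1<X<1+\delta$, its derivative with respect to $X$ is $g_1-g_2h/\delta\in[0,g_1]$. Elsewhere on $\ell_2$ we have $G=0$, so the slope is at most $g_1$. Finally, \ref{it:b} gives
\[g_1\leq\frac{g_1+g_2h}{\sqrt{1+h^2}}=\frac{1}{v_2},\]
and the claim is proved.

\step{3}{The geodesic from $x$ to $y$ uses the slow road.}
Consider a network as in the statement, and a geodesic $\gamma$ from $x$ to $y$. By \ref{it:a} and \ref{it:d}, its duration is strictly less than $\langle g,y-x\rangle=f(y)-f(x)$. Hence $(f\circ\gamma)'>1$ on a set of positive measure. Take a time $t$ in this set at which \eqref{eq:velocity} applies, and let $(\ell,v)$ be the corresponding road. Since $f$ is Lipschitz, we have $f(\gamma(t+s))=f(\gamma(t)+s\gamma'(t))+o(s)$. So the slope of $f$ along $\ell$ at $\gamma(t)$ exceeds $1/v$. By step 2, this road is $(\ell_0,v_0)$. Since $3uv_0<1$, we also have $\gamma(t)\in\Delta$. By \ref{it:a} and \ref{it:c}, we conclude that
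\[V(\gamma(t))=v_0<1+2\delta,\qquad\gamma(t)\in B(0,2\delta),\qquad|\gamma(t)-x|,\,|\gamma(t)-y|\geq1-3\delta.\]
To finish, replace $U$ and the $P_i$ by their images under $(\ell,v)\mapsto(\ell/(1-3\delta),v/(1+2\delta))$. Then $\Slow(0,1,1)$ is forced, and $\nu(U)$ is multiplied by $(1+2\delta)^p/(1-3\delta)$. By \eqref{eq:nuU}, the new measure is at most $k$ if $\delta$ is small enough.
\end{proof}

\begin{rem}
For $\beta>3$, the rate $\kappa$ is beaten only by geodesics that are slow on average. Indeed, add to the definition of $\Slow(z,r,\eps)$ the constraint that the duration of $\gamma$ is at most $\eta r/\eps$. Then we may restrict $\mathcal{X}$ to $u\leq\eta$ in the proof of Proposition \ref{prop:upper}, while the geodesic of Proposition \ref{prop:trap} has duration $O(u)$. So for every $\beta>2$, the upper and lower exponential rates of the constrained event both tend to $\kappa$ as $\eta\to0$.
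\end{rem}

\section{On the lowest speed en route}\label{sec:modulus}

In this section we deduce Theorem \ref{thm:modulus} from Propositions \ref{prop:upper} and \ref{prop:trap}.

\begin{proof}[Proof of Theorem \ref{thm:modulus}]
For $k>0$, set
\[\eps=\eps_k(r)=\left(\frac{k}{2}\cdot\frac{r}{\ln(1/r)}\right)^{1/p},\quad\text{so that}\quad N=r\eps^{-p}=\frac{2}{k}\ln(1/r).\]
We will show that there is $c=c(k)>0$ such that, for all small $r$,
\begin{equation}\label{eq:goal}
\Prob(m(r)<\eps_k(r))\leq r^c\quad\text{if $k<\kappa_-$,}\qquad\Prob(m(r)>\eps_k(r))\leq r^c\quad\text{if $k>\kappa_+$.}
\end{equation}
This suffices. Indeed, we apply the Borel--Cantelli lemma along $r=\lambda^j$ for $\lambda\in{]0,1[}$, use that $m$ is non-decreasing, and let $\lambda\uparrow1$. Almost surely, all the limit points of $m(r)^p\ln(1/r)/r$ as $r\to0$ then lie in $[\kappa_-/2,\kappa_+/2]$, which is the statement of the theorem.

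\step{1}{The case $k<\kappa_-$.}
Cover $\cB(0,1)$ by $O(r^{-2})$ balls $\cB(z_i,r)$. If $m(r)<\eps$, then one of the events $\Slow(z_i,r,\eps)$ holds. By Proposition \ref{prop:upper}, this has probability at most $r^{-2+2\kappa_-/k+o(1)}$, as required.

\step{2}{The case $k>\kappa_+$.}
Fix $k'\in{]\kappa_+,k[}$, and let $U,P_0,P_1,P_2$ be given by Proposition \ref{prop:trap} for $k'$. Fix $\eta>0$ such that $1-\eta>k'/k$. Let $z_1,\ldots,z_J$ be the points of $r^{1-\eta}\mathbb{Z}^2$ in $\cB(0,1/2)$, so that $J$ is of order $r^{-2+2\eta}$. Let $U^i$ and $P_l^i$ be the images of $U$ and $P_l$ under $(\ell,v)\mapsto(z_i+r\ell,\eps v)$. Let $E_i$ be the event that $\Pi$ has exactly one road in each of $P_0^i,P_1^i,P_2^i$, and no other road in $U^i$. On $E_i$, we have $m(r)\leq\eps$ almost surely.

We take $r$ small enough so that $N\nu(P_l)\geq1$ for each $l$. With the notation of \eqref{eq:piN}, we have $\Prob(E_i)=\pi_N\geq r^{2k'/k}$. Hence $J\pi_N$ is at least a negative power of $r$.

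Let $i\neq j$. The lines that meet both $\cB(z_i,Rr)$ and $\cB(z_j,Rr)$ have measure $O(r^2/|z_i-z_j|)$, and the roads of $U^i$ have speed at least $\eps/R$. Therefore, for some constant $C$,
\[\nu(U^i\cap U^j)\leq CNr^\eta=:\zeta.\]
Given the roads of $\Pi$ in $U^i\cap U^j$, the events $E_i$ and $E_j$ are independent. For $E_i$ to hold, the set $U^i\setminus U^j$ must contain one road of each $P_l^i$ that is not yet represented, and nothing else. This has probability at most
\[e^{-(N\nu(U)-\zeta)}\prod_{l\text{ not represented}}N\nu(P_l)\leq e^\zeta\pi_N.\]
The same bound holds for $E_j$, so $\Prob(E_i\cap E_j)\leq e^{2\zeta}\pi_N^2$. By Chebyshev's inequality,
\[\Prob(\text{no $E_i$ holds})\leq\frac{1}{J\pi_N}+e^{2\zeta}-1.\]
For small $r$, this is at most a positive power of $r$, which proves \eqref{eq:goal}.
\end{proof}

\section{Appendix}

It remains to prove the two deterministic lemmas of Section \ref{sec:tail}.

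\begin{proof}[Proof of Lemma \ref{lem:Phi}]
Write $u=\sin\alpha$ with $\alpha\in[0,\pi/2]$. Pairing $\theta$ with $\pi-\theta$, we get
\begin{align*}
\Phi(u)&=2\int_0^{\pi/2}\max\{\sin\theta\cos\alpha,\cos\theta\sin\alpha\}\sin^p\theta\,\dd\theta\\
&=\frac{2\sin^{p+2}\alpha}{p+1}+2\cos\alpha\int_\alpha^{\pi/2}\sin^{p+1}\theta\,\dd\theta.
\end{align*}
In particular, $\Phi(1)=2/\beta$. Differentiating, and substituting $\cos\theta=s\cos\alpha$, we find
\[-\Phi'(u)=2uM(u)-\frac{2u^{p+1}}{p+1},\quad\text{where}\quad M(u)=\int_0^1\left(1-(1-u^2)s^2\right)^{p/2}\dd s.\]
Since $M(u)\geq u^p$, the function $\Phi$ is decreasing. Since $p>0$, we have $\Phi(0)-\Phi(u)\sim M(0)u^2$, and $M(0)>0$.

Now assume that $p\leq2$. By concavity, $M(u)\leq1-\frac{p}{6}(1-u^2)$. Integrating, we obtain
\[\frac{\Phi(0)-\Phi(u)}{u^p}\leq\left(1-\frac{p}{6}\right)u^{2-p}+\frac{p}{12}\,u^{4-p}-\frac{2u^2}{(p+1)(p+2)}.\]
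We use $u^{2-p}\leq\frac{p}{2}+(1-\frac{p}{2})u^2$ and $u^{4-p}\leq u^2$ to bound the right-hand side by an affine function of $u^2$. Its values at $u=0$ and $u=1$ are
\[\frac{p}{2}\left(1-\frac{p}{6}\right)\qquad\text{and}\qquad1-\frac{p}{12}-\frac{2}{(p+1)(p+2)}.\]
Both are increasing in $p\in[1,2]$; for the second one, the derivative is at least $-\frac{1}{12}+\frac{14}{144}>0$. Both equal $2/3$ at $p=2$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:capacity}]
We work with the segment $S=[-1,1]\times\{0\}$, and write $\sigma=\sigma_f$. After a similarity of ratio $2$, the inequality to prove becomes
\begin{equation}\label{eq:cap}
|f(1,0)-f(-1,0)|^p\leq\frac32\cdot2^{p-1}\int_{\ell\cap S=\emptyset}\sigma^p\,\dd\ell.
\end{equation}
Almost every line that avoids $S$ crosses the horizontal axis at a point $(x,0)$ with $|x|>1$, at an acute angle $\psi$. Set $t=\cos\psi$. The line is determined by $x$, $t$ and the sign of its slope, and $\dd\ell=\dd x\,\dd t$. We use the notation
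\[\zeta=x^{-2},\qquad Q=x^2(1-t^2)+\tfrac32t^2,\qquad D=1-t^2+\tfrac32t^2.\]
The plan is to go from $(-1,0)$ to $(-a,0)$ along the axis, then to $(a,0)$ along an ellipse, and back to $(1,0)$ along the axis. We average over $a>1$ with the probability density $4a^{-5}$.

\step{1}{Along the ellipses.}
Let $E_a$ be the ellipse $\varphi\mapsto(a\cos\varphi,b\sin\varphi)$, where $b^2=\frac32(a^2-1)$. Its tangent lines avoid $S$. The tangents at the parameters $\varphi_0+2\pi j/k$, for $0\leq j<k$, bound a polygon, which is a linear image of a regular $k$-gon. The variation of $f$ along this polygon is at most the sum over its sides of $\sigma$ times the length. The mean of this sum over $\varphi_0$ is $\frac{\tan(\pi/k)}{\pi/k}\oint_{E_a}\sigma\,\dd s$, where $\sigma$ is evaluated on the tangent line. Letting $k\to\infty$ and using the continuity of $f$, we get
\[|f(a,0)-f(-a,0)|\leq\frac12\oint_{E_a}\sigma\,\dd s.\]
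The tangent to $E_a$ with angle $\psi$ is at distance $w$ from the origin, where
\[w^2=a^2\sin^2\psi+b^2\cos^2\psi,\qquad w=|x|\sin\psi.\]
So the line with parameters $(x,t)$ is tangent to exactly one ellipse, given by
\[a^2=\frac{Q}{D},\qquad b^2=\frac{3(x^2-1)\sin^2\psi}{2D}.\]
The radius of curvature of $E_a$ is $a^2b^2/w^3$, and $\partial w/\partial a=aD/w$. Therefore
\[\dd s\,\dd a=\frac{ab^2}{w^2D}\,\dd\ell=\frac{3a(1-\zeta)}{2D^2}\,\dd\ell,\]
and we obtain
\begin{equation}\label{eq:ellipses}
\int_1^\infty|f(a,0)-f(-a,0)|\,4a^{-5}\dd a\leq\int_{\ell\cap S=\emptyset}\sigma\cdot\frac{3(1-\zeta)}{Q^2}\,\dd\ell.
\end{equation}

\step{2}{Along the axis.}
Let $\bar\sigma(x,t)$ be the sum of the values of $\sigma$ on the two lines with parameters $(x,t)$. Let $x>1$ and $\eta>0$, and consider the rhombus with diagonal $[x,x+\eta]\times\{0\}$ whose sides make the angle $\psi$ with the axis. Its sides have length $\eta/(2t)$. Averaging over its upper and lower halves gives
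\[|f(x+\eta,0)-f(x,0)|\leq\frac{\eta}{4t}\big(\bar\sigma(x,t)+\bar\sigma(x+\eta,t)\big).\]
Sum this over consecutive points of a grid of mesh $\eta$ in $]1,a[$, average over the shift of the grid, and let $\eta\to0$. This gives $|f(a,0)-f(1,0)|\leq\frac{1}{2t}\int_1^a\bar\sigma(x,t)\,\dd x$. We integrate against $3t^2\dd t$ on $[0,1]$, and then against $4a^{-5}\dd a$. We do the same on the negative half-axis, and add \eqref{eq:ellipses}. The result is
\begin{equation}\label{eq:flow}
|f(1,0)-f(-1,0)|\leq\int_{\ell\cap S=\emptyset}\sigma\rho\,\dd\ell,\quad\text{where}\quad\rho=\frac{3(1-\zeta)}{Q^2}+\frac32\,t\,\zeta^2.
\end{equation}

\step{3}{We have $\rho\leq3/2$ and $\int\rho^2\,\dd\ell\leq3$.}
If $x^2\leq3/2$, then $Q\geq x^2$, so $\rho\leq\frac32\zeta^2(3-2\zeta)\leq\frac32$. If $x^2\geq3/2$, then $Q\geq3/2$, so $\rho\leq\frac43(1-\zeta)+\frac32\zeta^2\leq\frac32$.

For the second bound, we expand the square and use $\int_0^1tQ^{-2}\dd t=\zeta/3$. We get
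\[\int_{\ell\cap S=\emptyset}\rho^2\,\dd\ell=4\int_1^\infty\!\!\int_0^1\rho^2\,\dd t\,\dd x=\frac37+\frac{24}{35}+36\int_1^\infty(1-\zeta)^2\int_0^1Q^{-4}\,\dd t\,\dd x.\]
Write $Q=A(1-t^2)+Bt^2$, where $A=x^2$ and $B=3/2$. We have $\int_0^1Q^{-3/2}\dd t=A^{-1}B^{-1/2}$. Applying $\partial_A+\partial_B$ two and three times to this identity, we find
\begin{align*}
B^{-1/2}\int_0^1Q^{-7/2}\dd t&=\frac{1}{15}\left(\frac{8\zeta^3}{B}+\frac{4\zeta^2}{B^2}+\frac{3\zeta}{B^3}\right),\\
B^{1/2}\int_0^1Q^{-9/2}\dd t&=\frac{1}{35}\left(16\zeta^4+\frac{8\zeta^3}{B}+\frac{6\zeta^2}{B^2}+\frac{5\zeta}{B^3}\right).
\end{align*}
Since $Q^{-4}\leq\frac12\left(B^{-1/2}Q^{-7/2}+B^{1/2}Q^{-9/2}\right)$, it follows that
\[\int_0^1Q^{-4}\dd t\leq\frac{16}{315}\,\zeta+\frac{92}{945}\,\zeta^2+\frac{16}{63}\,\zeta^3+\frac{8}{35}\,\zeta^4.\]
Finally, $\int_1^\infty(1-\zeta)^2\zeta^j\,\dd x=8/((2j-1)(2j+1)(2j+3))$. Hence
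\[\int\rho^2\,\dd\ell\leq\frac37+\frac{24}{35}+288\left(\frac{16}{315\cdot15}+\frac{92}{945\cdot105}+\frac{16}{63\cdot315}+\frac{8}{35\cdot693}\right)<2.7.\]

\step{4}{Conclusion.}
Let $p'=p/(p-1)\geq2$. By step 3, we have $\int\rho^{p'}\dd\ell\leq3\cdot(3/2)^{p'-2}=2\cdot(3/2)^{p'-1}$. Since $(p'-1)(p-1)=1$, this gives $\|\rho\|_{p'}^p\leq\frac32\cdot2^{p-1}$. Hölder's inequality in \eqref{eq:flow} now yields \eqref{eq:cap}.
\end{proof}

\end{document}
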